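\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded Ricci Curvature and Path Space]{Bounded Ricci Curvature and Path Space:\\ A Short Proof of Naber's Characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naber proved that the bound $-\kappa g\leq\Ric+\nabla^2f\leq\kappa g$ on a complete smooth metric measure space is equivalent to each of six estimates on path space. We give a short proof. The Ricci bound controls the commutator of the gradient with the heat flow on $M$. From this, a triangle inequality shows that the right side of the path space gradient estimate decreases when the last time of a cylinder function is integrated out. No derivative formula or Bochner formula on path space is needed. In the converse direction one computation gives the upper and the lower bound together, and stochastic completeness is not assumed.
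\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the theorem of Naber \cite[Theorem 2.1]{Na} that two sided Ricci bounds can be read off from analysis on path space. Throughout, $(M^n,g,e^{-f}dv_g)$ is a metrically complete smooth metric measure space, $\kappa\geq0$, and
\[
\Rc=\Ric+\nabla^2f\, ,\qquad k=\kappa/2\, .
\]

Lower bounds on $\Rc$ are equivalent to gradient, Poincar\'e and log-Sobolev estimates for the heat flow on $M$, see \cite{BE,BGL}. Naber discovered that versions of these estimates on path space detect the upper bound as well. His proof rests on an exact formula for the gradient of an expectation, going back to Bismut \cite{Bi} and Hsu \cite{Hs1}, in which parallel translation is damped by the solution of a random matrix equation. Wang and Wu \cite{WW} shortened and generalized the argument by quoting that formula, the damped Clark-Ocone formula, and short time formulas for $\Rc$. See also \cite{CT,Wu}. Haslhofer and Naber \cite{HN} gave another streamlined proof, in which they derive a stochastic differential equation for the parallel gradients of a martingale and then a Bochner formula on path space.

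The proof below uses none of these formulas on path space. The curvature bound is used in one inequality on $M$, and the Markov property carries that inequality to path space. We first state the theorem, and then describe the argument and its sources.

\subsection{Preliminaries}

Let $\Delta_f=\operatorname{tr}\nabla^2-\nabla_{\nabla f}$, acting on functions and on vector fields, and let $H_t$ be the minimal heat flow of $\frac12\Delta_f$ on functions. Let $\Gamma_x$ be the law of the associated diffusion $\gamma$ started at $x$, with filtration $\cF^t$ and stochastic parallel translation $P_t:T_{\gamma(t)}M\to T_xM$. We write $\E_x$ for integration against $\Gamma_x$ and $\E^t$ for conditional expectation given $\cF^t$. The lifetime $\zeta$ is allowed to be finite. In that case the path stays at the point at infinity from time $\zeta$ on, and all compactly supported objects vanish there.

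A \emph{cylinder function} with times $0\leq\tau_0<\dots<\tau_N$ is a function
\begin{equation}\label{e:cyl}
F(\gamma)=c+u\big(\gamma(\tau_0),\dots,\gamma(\tau_N)\big)\, ,\qquad c\in\dR\, ,\quad u\in C_c^\infty(M^{N+1})\, .
\end{equation}
Its \emph{parallel gradients} are
\[
\nabla_sF=\sum_{\tau_j\geq s}P_{\tau_j}\nabla^{(j)}u\ \in T_xM\, ,
\]
where $\nabla^{(j)}$ is the gradient in the $j$th variable. Its martingale is $F^t=\E^tF$, and $[dF^t]$ is the time derivative of the quadratic variation of $F^t$. Whenever a time $T$ appears in an estimate, it is understood that $\tau_N\leq T$.

\subsection{Summary of Results}

The gradient and martingale estimates involve the quantities
\begin{align*}
D_tF&=|\nabla_tF|+\int_t^\infty ke^{k(s-t)}|\nabla_sF|\,ds\, ,\\
Q^T_tF&=e^{k(T-t)}\Big(|\nabla_tF|^2+\int_t^Tke^{k(s-t)}|\nabla_sF|^2\,ds\Big)\, .
\end{align*}
The twisted Ornstein-Uhlenbeck operator $L^{t_1}_{t_0,\kappa}$, for $0\leq t_0<t_1\leq T$, enters only through its quadratic form
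\begin{multline}\label{e:form}
\cE^{t_1}_{t_0,\kappa}[F]=\E_x\Big[\int_{t_0}^{t_1}\cosh\big(k(s-t_0)\big)|\nabla_sF|^2\,ds\\
+\sinh\big(k(t_1-t_0)\big)\int_{t_1}^Te^{k(s-t_1)}|\nabla_sF|^2\,ds\Big]\, .
\end{multline}
The standard Ornstein-Uhlenbeck operator has the form $\cE[F]=\E_x\int_0^T|\nabla_sF|^2ds$.

\begin{theorem}[Naber]\label{t:main}
The following are equivalent. Each of {\rm (R2)--(R7)} is asserted for all $x\in M$, all cylinder functions $F$, and all $0\leq t_0<t_1\leq T$.
\begin{enumerate}
\item[(R1)] $-\kappa g\leq\Ric+\nabla^2f\leq\kappa g$.\smallskip
\item[(R2)] $|\nabla_x\E_xF|\leq\E_xD_0F$.\smallskip
\item[(R3)] $|\nabla_x\E_xF|^2\leq\E_xQ_0^TF$.\smallskip
\item[(R4)] $\E_x\sqrt{[dF^t]}\leq\E_xD_tF$ for a.e.\ $t$.\smallskip
\item[(R5)] $\E_x[dF^t]\leq\E_xQ^T_tF$ for a.e.\ $t<T$.\smallskip
\item[(R6)] $\E_x|F^{t_1}-F^{t_0}|^2\leq e^{k(T-t_0)}\,\cE^{t_1}_{t_0,\kappa}[F]$.\smallskip
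\item[(R7)] $\E_x\big[(F^2)^{t_1}\ln(F^2)^{t_1}\big]-\E_x\big[(F^2)^{t_0}\ln(F^2)^{t_0}\big]\leq2e^{k(T-t_0)}\,\cE^{t_1}_{t_0,\kappa}[F]$.\smallskip
\end{enumerate}
When these hold, $\zeta=\infty$ almost surely, and the estimates extend to the functions $F\in L^2$ whose gradients are defined by closure. Moreover
\begin{equation}\label{e:OU}
\begin{aligned}
\E_xF^2&\leq\tfrac12(e^{\kappa T}+1)\,\cE[F]&&\text{if }\E_xF=0\, ,\\
\E_x[F^2\ln F^2]&\leq(e^{\kappa T}+1)\,\cE[F]&&\text{if }\E_xF^2=1\, .
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
We prove (R4) and (R5) at every $t$ other than the times of $F$, where $[dF^t]$ may jump. The converse uses them only for a.e.\ $t$.
\end{remark}

\begin{remark}
The form \eqref{e:form} is the one produced by the computation in \cite[Section 8.3]{Na}. The definition displayed in \cite[Section 8.2]{Na} has the smaller coefficient $1-e^{-k(t_1-t_0)}$ in place of $\sinh(k(t_1-t_0))$. This is a misprint, since the coefficient cannot be lowered: see Remark \ref{r:sharp}.
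\end{remark}

\subsection{Outline of the Proof and Earlier Work}

For a vector field $V$ put $\vec H_tV(x)=\E_x[P_tV(\gamma(t))]$, and consider the commutator
\[
C_tu=\nabla H_tu-\vec H_t\nabla u\, .
\]
In Section \ref{s:gradient} we see that (R1) gives $|C_tu|\leq(e^{kt}-1)H_t|\nabla u|$. Integrating out the last time of a cylinder function changes its parallel gradients by one such commutator, and the weight in $D_0F$ is exactly large enough to absorb it. This proves (R2). Sections \ref{s:martingale} and \ref{s:OU} deduce the other estimates. In Section \ref{s:finish} we apply (R3) to a function of two times and obtain
\[
-\Rc(v,w)\leq k\big(|v|^2+|w|^2\big)\qquad\text{for all }v,w\in T_xM\, ,
\]
which is both halves of (R1). In \cite{Na,WW,HN} the two halves come from different test functions.

Many ingredients are borrowed. Induction on the number of times is used in \cite{Hs1,Na}, there to prove the exact gradient formula. The bound on $C_t$ is implicit in Cheng and Thalmaier \cite{CT}, its short time expansion appears in \cite{WW,CT}, and the case $\kappa=0$ is in Wang \cite{Wa}. Proposition \ref{p:monotone} could be recovered by integrating the estimate (G1) of \cite{HN}. What is new, to our knowledge, is its direct proof, which lets it replace the calculus on path space. Sections \ref{s:martingale} and \ref{s:OU} follow \cite{Na}, and the martingale proof of the log-Sobolev inequality is due to Capitaine, Hsu and Ledoux \cite{CHL}. Test functions of two times with vanishing Hessian come from \cite{Na}, and moving the first time from $0$ to $\eps$ comes from \cite{WW}. We do not revisit the $d$-dimensional variant or the nonsmooth theory of \cite{Na}.

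\section{Preliminaries on the Heat Flow and Path Space}

This section lists the standard facts we use, for which see \cite{Gr,Hs2}, and records the martingale of a cylinder function.

\subsection{The Heat Flow}

The heat kernel is smooth for $t>0$. For $u\in C_c^\infty(M)$ the function $H_tu(x)=\E_xu(\gamma(t))$ is smooth on $[0,\infty)\times M$ and solves $\partial_tH_tu=\frac12\Delta_fH_tu$. The Bochner-Weitzenb\"ock identity reads
\begin{equation}\label{e:bochner}
\Delta_f\nabla u-\nabla\Delta_fu=\Rc(\nabla u)\, .
\end{equation}
We quote one classical result about lower bounds, see \cite[Section 3.2]{BGL}.

\begin{theorem}[Bakry-\'Emery, Bakry]\label{t:bakry}
If $\Rc\geq-\kappa g$, then $\zeta=\infty$ almost surely and $|\nabla H_tu|\leq e^{kt}H_t|\nabla u|$ for all $u\in C_c^\infty(M)$.
\end{theorem}

\subsection{The Markov Property and It\^o's Formula}

Given $\cF^t$ and $t<\zeta$, the path $\sigma=\gamma(t+\cdot)$ has law $\Gamma_{\gamma(t)}$, and $P_{t+s}(\gamma)=P_t(\gamma)P_s(\sigma)$. The maps $P_t$ are isometries and are continuous in $t<\zeta$. In particular $|\vec H_tV|\leq H_t|V|$.

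Let $W$ be the Brownian motion in $T_xM$ which drives $\gamma$. For a smooth time dependent vector field $V_t$ and $t<\zeta$,
\begin{equation}\label{e:ito}
d\big(P_tV_t(\gamma(t))\big)=P_t\nabla_{P_t^{-1}dW_t}V_t+P_t\big(\partial_t+\tfrac12\Delta_f\big)V_t\,dt\, .
\end{equation}
The same formula holds for functions, without the outer $P_t$. If $V$ has compact support it holds for all $t$, because $\gamma(t)$ tends to infinity as $t$ increases to a finite $\zeta$.

\subsection{The Martingale of a Cylinder Function}

For $F$ as in \eqref{e:cyl} put $u_N=u$ and, with $y=(y_0,\dots,y_{m-1})$,
\begin{equation}\label{e:um}
u_{m-1}(y)=H_{\tau_m-\tau_{m-1}}\big[u_m(y,\cdot)\big](y_{m-1})\, .
\end{equation}
Each $u_m$ is smooth with compact support. Let $y=(\gamma(\tau_0),\dots,\gamma(\tau_{m-1}))$; for $m=0$ this list is empty and we set $\tau_{-1}=0$. For $\tau_{m-1}\leq t\leq\tau_m$ and $t<\zeta$, the Markov property and It\^o's formula give
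\begin{equation}\label{e:mart}
F^t=c+H_{\tau_m-t}\big[u_m(y,\cdot)\big](\gamma(t))\, ,\qquad
[dF^t]=\big|\nabla H_{\tau_m-t}\big[u_m(y,\cdot)\big]\big|^2(\gamma(t))\, ,
\end{equation}
the second identity in the interior of the interval. Thus $F^t$ is continuous before $\zeta$, and $F^{\tau_m}$ is the cylinder function defined by $c$ and $u_m$.

\section{Bounded Ricci Curvature and Gradient Estimates}\label{s:gradient}

We first estimate the commutator on $M$, and then pass to path space one time at a time.

\subsection{The Commutator}

\begin{lemma}\label{l:comm}
Let $u\in C_c^\infty(M)$.
\begin{enumerate}
\item At each point, $C_tu=-\frac t2\Rc(\nabla u)+o(t)$ as $t\to0$.
\item If {\rm (R1)} holds, then $|C_tu|\leq(e^{kt}-1)H_t|\nabla u|$ for all $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:ito} we have $\vec H_t\nabla u=\nabla u+\frac t2\Delta_f\nabla u+o(t)$, and by the heat equation $\nabla H_tu=\nabla u+\frac t2\nabla\Delta_fu+o(t)$. Now (1) follows from \eqref{e:bochner}.

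For (2) let $V_s=\nabla H_{t-s}u$. By \eqref{e:bochner}, $(\partial_s+\frac12\Delta_f)V_s=\frac12\Rc(V_s)$. Hence
\begin{equation}\label{e:locmart}
P_sV_s(\gamma(s))-\frac12\int_0^sP_r\Rc(V_r)(\gamma(r))\,dr\, ,\qquad0\leq s\leq t\, ,
\end{equation}
is a local martingale. It is bounded by Theorem \ref{t:bakry}, so it is a martingale. Comparing its expectations at $s=0$ and $s=t$ gives $C_tu=-\frac12\int_0^t\vec H_s\Rc(V_s)\,ds$, and so
\[
|C_tu|\leq k\int_0^tH_s|\nabla H_{t-s}u|\,ds\leq\int_0^tke^{k(t-s)}ds\cdot H_t|\nabla u|=(e^{kt}-1)H_t|\nabla u|\, .\qedhere
\]
\end{proof}

\begin{remark}
All we really need from Theorem \ref{t:bakry} is that $\zeta=\infty$ and that $V_s$ is bounded, which is automatic on a closed manifold. Indeed, once \eqref{e:locmart} is a martingale, $\phi(s)=H_s|V_s|(x)$ satisfies $\phi(s)\leq\phi(t)+k\int_s^t\phi$. Gronwall's lemma then gives the bound $\phi(s)\leq e^{k(t-s)}H_t|\nabla u|(x)$ used above.
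\end{remark}

\subsection{Proof that $(R1)\implies(R2)$}

Consider the measure $\mu=\delta_0+ke^{ks}ds$ on $[0,\infty)$. It satisfies
\[
\mu[0,t]=e^{kt}\, ,\qquad D_tF=\int|\nabla_{t+s}F|\,d\mu(s)\, .
\]
The following is the main step of the paper.

\begin{proposition}\label{p:monotone}
Assume {\rm (R1)}. Let $F$ be as in \eqref{e:cyl} with $N\geq1$, and let $a=\tau_{N-1}$. Then
\[
D_0(F^a)\leq\E^a[D_0F]\, .
\]
\end{proposition}

\begin{proof}
Write $b=\tau_N$, $y=(\gamma(\tau_0),\dots,\gamma(a))$ and $\psi=u(y,\cdot)\in C_c^\infty(M)$. We differentiate \eqref{e:um}. The derivatives which fall on the parameters $y_j$ pass under the heat kernel, and one more derivative falls on the base point $y_{N-1}$. Thus for $0\leq s\leq a$,
\[
\nabla_s(F^a)=\E^a\Big[\sum_{s\leq\tau_j\leq a}P_{\tau_j}\nabla^{(j)}u\Big]+P_a\nabla H_{b-a}\psi(\gamma(a))\, .
\]
The term of $\nabla_sF$ missing from this sum is $\nabla_bF=P_b\nabla\psi(\gamma(b))$. By the Markov property its conditional expectation is $P_a\vec H_{b-a}\nabla\psi(\gamma(a))$. Therefore
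\[
\nabla_s(F^a)=\E^a[\nabla_sF]+P_a\,C_{b-a}\psi(\gamma(a))\, ,
\]
and Lemma \ref{l:comm} gives
\[
|\nabla_s(F^a)|\leq\E^a|\nabla_sF|+\big(e^{k(b-a)}-1\big)\,\E^a|\nabla_bF|\, .
\]
Integrate this over $[0,a]$ against $\mu$. Since $\mu[0,a]\,(e^{k(b-a)}-1)=\mu(a,b]$, and $\nabla_sF=\nabla_bF$ for $s\in(a,b]$, we get
\[
D_0(F^a)\leq\E^a\Big[\int_{[0,a]}|\nabla_sF|\,d\mu+\int_{(a,b]}|\nabla_sF|\,d\mu\Big]=\E^a[D_0F]\, .\qedhere
\]
\end{proof}

To prove (R2) at $x$ we may assume $\tau_0=0$. Otherwise multiply $u$ by $\chi(\gamma(0))$, where $\chi\in C_c^\infty(M)$ equals $1$ near $x$; this changes neither side. Applying the proposition $N$ times gives $D_0(F^0)\leq\E_xD_0F$. Since $F^0=\E_{\gamma(0)}F$ depends only on $\gamma(0)$, the left side is $|\nabla_x\E_xF|$. \qed

\subsection{Proof that $(R2)\implies(R3)$}\label{ss:CS}

The Cauchy-Schwarz inequality for $\mu$ on $[0,T-t]$, where its mass is $e^{k(T-t)}$, gives
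\begin{equation}\label{e:CS}
(D_tF)^2\leq Q^T_tF\, .
\end{equation}
Hence $(\E_xD_0F)^2\leq\E_xQ_0^TF$, and (R2) for a given $F$ implies (R3) for that $F$. \qed

\section{Bounded Ricci Curvature and Martingales}\label{s:martingale}

The martingale estimates are the gradient estimate applied to the future of the path.

\begin{proposition}\label{p:pointwise}
Assume {\rm (R1)}. If $t$ is not one of the times of the cylinder function $F$, then $\sqrt{[dF^t]}\leq\E^t[D_tF]$ almost surely.
\end{proposition}

\begin{proof}
Both sides vanish for $t>\tau_N$. Otherwise let $\tau_m$ be the first time of $F$ after $t$, freeze $y=(\gamma(\tau_0),\dots,\gamma(\tau_{m-1}))$, and set
\[
G(\sigma)=u\big(y,\sigma(\tau_m-t),\dots,\sigma(\tau_N-t)\big)\, .
\]
Then $\E_zG=H_{\tau_m-t}[u_m(y,\cdot)](z)$. By \eqref{e:mart} and (R2), at $z=\gamma(t)$ we have
\[
\sqrt{[dF^t]}=|\nabla_z\E_zG|\leq\E_zD_0G\, .
\]
For $\sigma=\gamma(t+\cdot)$ we have $P_t\nabla_sG(\sigma)=\nabla_{t+s}F(\gamma)$, and so $D_0G(\sigma)=D_tF(\gamma)$. By the Markov property $\E_zD_0G=\E^t[D_tF]$.
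\end{proof}

\begin{proof}[Proof that $(R1)\implies(R4),(R5)$]
Taking expectations in Proposition \ref{p:pointwise} gives (R4). Squaring first and using \eqref{e:CS} gives (R5).
\end{proof}

\section{Bounded Ricci Curvature and the Ornstein-Uhlenbeck Operators}\label{s:OU}

The twisted forms are time integrals of the right side of (R5):
\begin{equation}\label{e:fubini}
\int_{t_0}^{t_1}\E_xQ^T_tF\,dt=e^{k(T-t_0)}\,\cE^{t_1}_{t_0,\kappa}[F]\, .
\end{equation}
To see this, divide the left side by $e^{k(T-t_0)}$ and apply Fubini's theorem. The coefficient of $\E_x|\nabla_sF|^2$ for $s>t_0$ is
\[
e^{-k(s-t_0)}\mathbf 1_{\{s<t_1\}}+\int_{t_0}^{\min(s,t_1)}ke^{k(s+t_0-2t)}\,dt\, .
\]
This equals $\cosh(k(s-t_0))$ for $s<t_1$, and $e^{k(s-t_1)}\sinh(k(t_1-t_0))$ for $s>t_1$.

\subsection{Proof that $(R1)\implies(R7)$}

For $\delta>0$ the cylinder function $G=F^2+\delta$ has $D_tG=2|F|D_tF$. By Proposition \ref{p:pointwise}, Cauchy-Schwarz and \eqref{e:CS},
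\[
[dG^t]\leq4\big(\E^t[\,|F|D_tF\,]\big)^2\leq4\,G^t\,\E^t[Q^T_tF]\, .
\]
The martingale $G^t$ is continuous, bounded, and at least $\delta$. It\^o's formula gives
\[
\E_x[G^{t_1}\ln G^{t_1}]-\E_x[G^{t_0}\ln G^{t_0}]=\frac12\,\E_x\int_{t_0}^{t_1}\frac{[dG^t]}{G^t}\,dt\leq2\int_{t_0}^{t_1}\E_xQ^T_tF\,dt\, .
\]
Now let $\delta\to0$ and use \eqref{e:fubini}. \qed

\subsection{Proof that $(R7)\implies(R6)$}

Apply (R7) to $1+\delta F$. The martingale of its square is $1+z_t$ with $z_t=2\delta F^t+\delta^2(F^2)^t$, and $\E_xz_t$ does not depend on $t$. Since $(1+z)\ln(1+z)=z+\frac12z^2+O(z^3)$, the left side of (R7) is
\[
2\delta^2\big(\E_x|F^{t_1}|^2-\E_x|F^{t_0}|^2\big)+O(\delta^3)=2\delta^2\,\E_x|F^{t_1}-F^{t_0}|^2+O(\delta^3)\, .
\]
The right side is $2\delta^2$ times that of (R6). Divide by $2\delta^2$ and let $\delta\to0$. \qed

\medskip
The estimates \eqref{e:OU} follow from the case $t_0=0$, $t_1=T$ of (R6) and (R7), because
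\[
e^{kT}\cE^T_{0,\kappa}\leq e^{kT}\cosh(kT)\,\cE=\tfrac12(e^{\kappa T}+1)\,\cE\, .
\]

\begin{remark}\label{r:sharp}
Take $M=\dR$ and $f=-\kappa x^2/2$, so that $\Rc=-\kappa g$. Let $F=\gamma(T)$, which is a limit of cylinder functions obtained by cutting off. Then $F^t=e^{k(T-t)}\gamma(t)$ and $|\nabla_sF|=1$ for $s\leq T$, so $[dF^t]=e^{\kappa(T-t)}=Q^T_tF$. By \eqref{e:fubini}, equality holds in (R6). Hence no coefficient in \eqref{e:form} can be lowered.
\end{remark}

\section{Finishing the Proof of Theorem \ref{t:main}}\label{s:finish}

So far (R1) implies all the estimates, (R2) implies (R3), and (R7) implies (R6). It remains to recover (R1) from each of (R3)--(R6), and to pass to the closure. The converse needs only the functions
\begin{equation}\label{e:two}
F(\gamma)=U\big(\gamma(0),\gamma(T)\big)\, ,\qquad U\in C_c^\infty(M\times M)\, ,\quad T>0\, ,
\end{equation}
and their shifts in time. In the next two subsections $\zeta$ may be finite.

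\subsection{Proof that $(R3)\implies(R1)$}\label{ss:converse}

Assume (R3) for the functions \eqref{e:two}. Fix $x\in M$ and $v,w\in T_xM$, and choose $U$ with
\[
U(y,z)=\langle w-v,\exp_x^{-1}y\rangle+\langle v,\exp_x^{-1}z\rangle\qquad\text{near }(x,x)\, .
\]
Let $u=U(x,\cdot)$, and let $A(z)\in T_xM$ be the gradient of $U(\cdot,z)$ at $x$. Then $\nabla u(x)=v$, $\nabla^2u(x)=0$, and $A=w-v$ near $x$. Put
\[
Y_t=A(\gamma(t))+P_t\nabla u(\gamma(t))\, ,\qquad m_t=\E_xY_t\, .
\]
We have $\nabla_0F=Y_T$ and $|\nabla_sF|=|\nabla u|(\gamma(T))$ for $0<s\leq T$. Differentiating $\E_yF=H_T[U(y,\cdot)](y)$ at $y=x$ gives
\[
\nabla_x\E_xF=H_TA(x)+\nabla H_Tu(x)=m_T+C_Tu(x)\, .
\]
Thus (R3) reads
\begin{equation}\label{e:twopoint}
|m_T+C_Tu(x)|^2\leq e^{kT}\Big(\E_x|Y_T|^2+(e^{kT}-1)H_T|\nabla u|^2(x)\Big)\, .
\end{equation}

By \eqref{e:ito}, $Y_T=w+\int_0^T\Sigma_t\,dW_t+O(T)$. Here $\Sigma_t$ is bounded and continuous, and $\Sigma_0=0$ because $\nabla A$ and $\nabla^2u$ vanish at $x$. The It\^o isometry gives $\E_x|Y_T-w|^2=o(T)$. Therefore $m_T\to w$ and $\E_x|Y_T|^2=|m_T|^2+o(T)$.

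Subtract $|m_T|^2$ from \eqref{e:twopoint}, divide by $T$, and let $T\to0$. By Lemma \ref{l:comm}(1) the result is
\[
-\Rc(v,w)\leq k|w|^2+k|v|^2\, .
\]
The choices $w=\pm v$ give $|\Rc(v,v)|\leq\kappa|v|^2$. \qed

\subsection{Proof that Each of $(R4),(R5),(R6)$ Implies $(R1)$}

By Section \ref{ss:converse} it suffices to prove (R3) for $F$ as in \eqref{e:two}. Let $h(y)=\E_yF$, so that $h\in C_c^\infty(M)$. For $\eps>0$ consider the shifted function
\[
F_\eps=U\big(\gamma(\eps),\gamma(T+\eps)\big)\, .
\]
Its gradient $\nabla_sF_\eps$ takes one value for $s\leq\eps$ and another for $\eps<s\leq T+\eps$. As $\eps\to0$ these converge boundedly to $\nabla_0F$ and $\nabla_TF$. This follows from continuity on $\{\zeta>T\}$, and on $\{\zeta\leq T\}$ all of them vanish. Hence, uniformly in $t\in(0,\eps)$,
\begin{equation}\label{e:shift}
\E_xD_tF_\eps\to\E_xD_0F\, ,\qquad\E_xQ^{T+\eps}_tF_\eps\to\E_xQ^T_0F\, .
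\end{equation}

Suppose that (R4) or (R5) holds. For each $\eps$ in a sequence tending to $0$, choose $t\in(0,\eps)$ at which it holds for $F_\eps$. By \eqref{e:mart}, once $\eps<\zeta$,
\[
[dF_\eps^t]=|\nabla H_{\eps-t}h|^2(\gamma(t))\, ,
\]
and this tends to $|\nabla h|^2(x)$ almost surely. By Fatou's lemma and \eqref{e:shift}, (R5) gives (R3) for $F$. Likewise (R4) gives (R2) for $F$, and so (R3) by Section \ref{ss:CS}.

Suppose that (R6) holds, and apply it to $F_\eps$ with $t_0=0$ and $t_1=\eps$. The left side is the variance of $h(\gamma(\eps))$, namely
\[
H_\eps(h^2)(x)-(H_\eps h)^2(x)=\eps|\nabla h|^2(x)+o(\eps)\, .
\]
By \eqref{e:fubini} and \eqref{e:shift} the right side is $\eps\,\E_xQ^T_0F+o(\eps)$. This is again (R3) for $F$. \qed

\subsection{From Cylinder Functions to $L^2$}

Assume (R1) and fix one of the estimates. A function $F$, with gradients $\nabla_sF$, lies in the closure if there are cylinder functions $F_i\to F$ in $L^2$ such that the right side of the estimate, evaluated on $\nabla_sF_i-\nabla_sF$, tends to zero. For (R2) and (R3) the measure is $\int_M\Gamma_x\,e^{-f}dv_g(x)$, and the right side is to tend to zero in $L^1_{\rm loc}(M)$. For the other estimates the measure is $\Gamma_x$, and for (R4) and (R5) the right side is to tend to zero in $L^1_{\rm loc}(dt)$.

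Cutting off in each variable shows that it makes no difference if one starts instead from all smooth $u$ with $u$ and $\nabla u$ bounded. Each right side is a seminorm of the gradient, or the square of one, so it passes to the limit. We check the left sides.

For (R2) and (R3), the functions $\E_xF_i$ converge to $\E_xF$ in $L^2(M,e^{-f}dv_g)$. Their gradients are bounded by functions $B_i$ which converge in $L^1_{\rm loc}$ to some $B$. Testing against compactly supported vector fields shows that $\E_xF$ has a weak gradient of norm at most $B$ almost everywhere.

For (R4) and (R5), formula \eqref{e:mart} and It\^o's formula give $dF_i^t=\langle Z_{i,t},dW_t\rangle$. By the It\^o isometry $Z_i$ converges in $L^2(dt\,d\Gamma_x)$, and its limit $Z$ satisfies $dF^t=\langle Z_t,dW_t\rangle$. Thus $[dF^t]=|Z_t|^2$, and along a subsequence both sides converge for a.e.\ $t$.

The left side of (R6) is continuous in $L^2$. The left side of (R7) is the relative entropy $\E_x\Psi\big((F^2)^{t_1},(F^2)^{t_0}\big)$, where $\Psi(p,q)=p\ln(p/q)-p+q$ is nonnegative and lower semicontinuous. Both arguments converge in $L^1$, so Fatou's lemma applies along a subsequence.

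This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
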